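\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Regularization for all point vortex equilibria on $\mathbb S^2$]{$C^\infty$ regularization for all relative equilibria of point vortices on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

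\begin{abstract}
We prove that every relative equilibrium of point vortices on $\Sp$ is a limit of $C^\infty$ traveling waves of the incompressible Euler equation whose vorticity is supported near the vortices. No nondegeneracy, isolation or symmetry is assumed, and the traveling speed, the circulations and the angular momentum are kept exactly. The proof surrounds one vortex with a ring of weak dipoles, whose shape controls the forces on all the other vortices. The vorticity of opposite sign introduced in this way has arbitrarily small mass, and an explicit equilibrium of four vortices shows that it cannot be dispensed with. Under a rank condition we also obtain a regularization by one core at each vortex, with prescribed profiles.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Euler equation on $\Sp$; Point vortices; Degenerate relative equilibria; Lyapunov--Schmidt reduction

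\noindent{\bf 2020 MSC} Primary: 76B47; Secondary: 76B03, 35Q31.}

\section{Introduction}

Let $\Sp\subset\R^3$ be the unit sphere, with north pole $\bn=(0,0,1)$, colatitude $\theta$, longitude $\varphi$ and area element $d\sigma$. If the sphere rotates at angular speed $\Omega$, the vorticity $\omega$ of an ideal fluid on it satisfies
\begin{equation}\label{1-1}
\partial_t\omega+\boldsymbol v\cdot\nabla(\omega-2\Omega\cos\theta)=0,\qquad
\boldsymbol v=\nabla\mathcal G\omega\times\bx,\qquad \int_{\Sp}\omega\,d\sigma=0.
\end{equation}
Here
\[
\mathcal G\omega(\bx)=\int_{\Sp}G(\bx,\bx')\omega(\bx')\,d\sigma(\bx'),\qquad G(\bx,\bx')=-\frac1{2\pi}\ln|\bx-\bx'|,
\]
so that $-\Delta_{\Sp}\mathcal G\omega=\omega-\frac1{4\pi}\int\omega\,d\sigma$. For $\Omega=0$, a function $\omega$ of mean zero generates a traveling wave $\omega(\theta,\varphi+Wt)$ if and only if
\begin{equation}\label{1-2}
(\nabla\Psi\times\bx)\cdot\nabla\omega=0,\qquad \Psi=\mathcal G\omega+W\cos\theta .
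\end{equation}
In that case $\omega(\theta,\varphi+(W-\Omega)t)+2\Omega\cos\theta$ solves \eqref{1-1} for any $\Omega$. It is therefore enough to study \eqref{1-2}.

Consider $N\ge2$ point vortices
\[
\omega^*=\sum_{i=1}^N\kappa_i\boldsymbol\delta_{\bz_i},\qquad \kappa_i\neq0,\qquad \sum_{i=1}^N\kappa_i=0,
\]
at distinct points $\bz_i\in\Sp$. They form a relative equilibrium with speed $W$ when $\bz=(\bz_1,\dots,\bz_N)$ is a critical point of the Kirchhoff--Routh function
\begin{equation}\label{1-3}
\K(\bz)=\K(\bz;\kappa)=\sum_{i<j}\kappa_i\kappa_jG(\bz_i,\bz_j)+W\sum_{i=1}^N\kappa_i\cos\theta_i .
\end{equation}
To regularize $\omega^*$ means to find regular solutions of \eqref{1-2} that converge to $\omega^*$ as measures and whose supports shrink to the points $\bz_i$. This is possible only if $\bz$ is a critical point; see Section \ref{sec2-1}, and \cite{WZ} for planar domains. We are concerned with the converse.

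In the plane the problem has a long history. Turkington \cite{Tur} and Smets and Van Schaftingen \cite{SV} used variational methods, and Hmidi and Mateu \cite{HM} treated vortex pairs by contour dynamics. The results for general configurations that we know of all require more than criticality. The critical point is nondegenerate or stable under perturbation in \cite{CLWei,LWZ}, and it is an isolated extremum in \cite{CWZ}. Hassainia and Wheeler \cite{HW} and Chen, Walsh and Wheeler \cite{CWW} impose a rank condition in which the circulations and the speed may also vary.

On the sphere, Cao, Li and Wang \cite{CLW} regularized the odd-symmetric vortex pair, and Sakajo and Zou \cite{SZ1} regularized von K\'arm\'an streets by patches, with an adjusted speed. The work closest to ours is \cite{SZ2}. Its main theorem gives, near a nondegenerate critical point of $\K$ with no vortex at a pole, $C^1$ solutions that are locally of the form $\omega=\pm\ep^{-2}(\pm\Psi-\mu)_+^\gamma$ with $\gamma>1$. (The Robin terms in the function used there are constant, and we have chosen the sign of $W$ in \eqref{1-3} to agree with \eqref{1-2}.) Since $\K$ is invariant under rotation about $\bn$, its Hessian at such a point always has a kernel, so that hypothesis has to be understood modulo rotations.

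Our main theorem removes the hypothesis altogether. We write $B_\ep(\bz_i)$ for the spherical cap with center $\bz_i$ and radius $\ep$.

\begin{theorem}\label{thm1}
Let $W\in\R$, and let $\bz$ be any critical point of $\K$. For every sufficiently small $\ep>0$, equation \eqref{1-2}, with the same $W$, has a solution $\omega_\ep\in C^\infty(\Sp)$ supported in $\bigcup_iB_\ep(\bz_i)$ with the following properties.
\begin{itemize}
\item[(i)] The circulations and the angular momentum are those of $\omega^*$:
\[
\int_{B_\ep(\bz_i)}\omega_\ep\,d\sigma=\kappa_i\quad(1\le i\le N),\qquad \int_{\Sp}\bx\,\omega_\ep\,d\sigma=\sum_{i=1}^N\kappa_i\bz_i .
\]
\item[(ii)] One has $\kappa_i\omega_\ep\ge0$ in $B_\ep(\bz_i)$ for $i\ge2$, and
\[
\int_{B_\ep(\bz_1)}|\omega_\ep|\,d\sigma\le(1+\ep)|\kappa_1| .
\]
\end{itemize}
In particular, $\omega_\ep\rightharpoonup\omega^*$ and $|\omega_\ep|\rightharpoonup|\omega^*|$ as measures when $\ep\to0^+$.
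\end{theorem}

Thus a system of point vortices can be regularized if and only if it is a relative equilibrium. Property (ii) allows a little vorticity of the wrong sign near a single vortex, which we are free to choose. It is natural to ask for $\kappa_1\omega_\ep\ge0$ near $\bz_1$ as well. That stronger statement is false, whatever the shapes and relative sizes of the cores.

\begin{theorem}\label{thm2}
Let $N=4$, $\kappa=2\pi(1,1,-1,-1)$, $W=-3\sqrt3/4$, and
\[
\bz_{1,2}=\tfrac1{\sqrt3}(\pm\sqrt2,0,1),\qquad \bz_{3,4}=\tfrac1{\sqrt3}(\pm\sqrt2,0,-1).
\]
Then $\bz$ is a critical point of $\K$. For small $\ep$, equation \eqref{1-2} has no solution $\omega\in C^1(\Sp)$ supported in $\bigcup_iB_\ep(\bz_i)$ such that
\[
\int_{B_\ep(\bz_i)}\omega\,d\sigma=\kappa_i\quad\text{and}\quad \kappa_i\omega\ge0\ \text{ in }B_\ep(\bz_i),\qquad 1\le i\le 4 .
\]
\end{theorem}

Our last result concerns solutions with exactly one core at each vortex. Identify $\R^3$ with $\mathbb C\times\R$. A \emph{chart centered at} $\bp\in\Sp$ is a map
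\begin{equation}\label{1-4}
X(\zeta)=\mathsf R\Big(\varrho(\zeta)\zeta,\ 1-\tfrac12\varrho(\zeta)|\zeta|^2\Big),\qquad \varrho(\zeta)=\frac1{1+|\zeta|^2/4},\qquad\zeta\in\mathbb C,
\end{equation}
where $\mathsf R\in SO(3)$ and $\mathsf R\bn=\bp$. Let $\D_r$ be the closed planar disk of radius $r$ about the origin. A \emph{profile} is a pair $(F,w)$ such that $F:\R\to\R$ is locally Lipschitz, vanishes on $(-\infty,0]$ and is $C^1$ on $(0,\infty)$, while $w\in C^2(\R^2)$ is radial and
\[
-\Delta w=F(w),\qquad w'(r)<0\ \ (r>0),\qquad w(1)=0,\qquad \int_{\R^2}F(w)\,dy=1 .
\]
The normalized ground states of the plasma problems in \cite{SZ2} are profiles, with $F(s)=cs_+^\gamma$ and $\gamma\ge1$. Finally, put $\mathfrak g=\R\bn$ if $W\ne0$ and $\mathfrak g=\R^3$ if $W=0$, and let
$\mathcal R_{\bz}=\{(\boldsymbol e\times\bz_i)_{i=1}^N:\boldsymbol e\in\mathfrak g\}$
be the space of infinitesimal symmetries at $\bz$.

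\begin{theorem}\label{thm3}
Let $\bz$ be a critical point of $\K$, and let $U$ be a subspace of $\{u\in\R^N:\sum u_i=0\}$. Suppose that
\begin{equation}\label{1-5}
\big\{\xi\in\ker D^2_{\bz}\K:\ \partial_\xi(u\cdot\nabla_\kappa\K)=0\ \text{ for all }u\in U\big\}\subset\mathcal R_{\bz}.
\end{equation}
Fix profiles $(F_i,w_i)$ and numbers $\ell_i>0$. For small $\ep$, \eqref{1-2} has a Lipschitz solution $\omega_\ep=\sum_i\omega_{i,\ep}$, of class $C^m$ if all $F_i$ are $(1\le m\le\infty)$, with the following properties.
\begin{itemize}
\item[(i)] The vector of circulations $\kappa_{i,\ep}=\int\omega_{i,\ep}\,d\sigma$ lies in $\kappa+U$ and equals $\kappa+O(\ep^2)$.
\item[(ii)] In a chart $X_{i,\ep}$ centered at a point $\bz_i+O(\ep^2)$, the function $\omega_{i,\ep}$ is supported in $\ell_i\ep\D_{3/2}$, and
\[
\omega_{i,\ep}\big(X_{i,\ep}(\ell_i\ep y)\big)=\frac{\kappa_{i,\ep}F_i(v_{i,\ep}(y))}{c_{i,\ep}\,\ell_i^2\ep^2},\qquad
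v_{i,\ep}(y)=\frac{c_{i,\ep}}{\kappa_{i,\ep}}\Psi\big(X_{i,\ep}(\ell_i\ep y)\big)-\mu_{i,\ep}
\]
for $y\in\D_{3/2}$, with constants $c_{i,\ep}\to1$ and $\mu_{i,\ep}$.
\item[(iii)] One has $v_{i,\ep}\to w_i$ in $C^2(\D_{3/2})$, and $\{v_{i,\ep}=0\}$ is a convex $C^2$ curve tending to the unit circle.
\end{itemize}
\end{theorem}

For $U=\{0\}$, condition \eqref{1-5} is nondegeneracy modulo rotations, and the circulations are then exact. The use of circulations as parameters follows \cite{HW}. We do not decide whether every critical point has a regularization by one-signed cores when the circulations are only required to converge.

We briefly explain the proof of Theorem \ref{thm1}. Spreading the vortices into cores creates small forces, and at a degenerate critical point it may be impossible to cancel them by moving the vortices. We leave $\bz_2,\dots,\bz_N$ fixed and place around $\bz_1$ a small ring of $2N+3$ weak dipoles, each of which swims against the swirl of the central core and so stays at rest. Their mutual repulsion determines their angular positions, but their distances to the center are free. These distances control enough multipole moments of the cluster to cancel the forces on the other vortices. Conservation of angular momentum then balances the cluster itself.

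Section \ref{sec2} contains the reduction to finite dimensions and the proof of Theorem \ref{thm1}. In Section \ref{sec3} we show that one-signed cores are always nearly isotropic, and deduce Theorem \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{sec4}.

\section{Regularization for an arbitrary critical point}\label{sec2}

The first three subsections give a version of the usual Lyapunov--Schmidt reduction, as in \cite{CLWei,LWZ,SZ2}, that is uniform for cores of very different sizes and strengths.

\subsection{The approximate solution}\label{sec2-1}

Let $\omega=\sum_j\omega_j$ be a finite sum of Lipschitz functions with disjoint supports. We define the external stream function of $\omega_j$, the torque on $\omega_j$, and the angular momentum by
\[
\Phi_j=\sum_{i\ne j}\mathcal G\omega_i+W\cos\theta,\qquad
\bT_j=\int\omega_j\,\bx\times\nabla\Phi_j\,d\sigma,\qquad \bJ=\int\bx\,\omega\,d\sigma .
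\]
The kernel
\begin{equation}\label{2-1}
\bx\times\nabla_{\bx}G(\bx,\bx')=\frac1{2\pi}\frac{\bx\times\bx'}{|\bx-\bx'|^2}
\end{equation}
is antisymmetric, and hence
\begin{equation}\label{2-2}
\bT_j=\int\omega_j\,\bx\times\nabla\Psi\,d\sigma,\qquad \sum_j\bT_j=W\bJ\times\bn .
\end{equation}
For the same reason, at a critical point of $\K$ we have
\begin{equation}\label{2-3}
W\bJ^*\times\bn=\sum_i\bz_i\times\nabla_{\bz_i}\K=0,\qquad \bJ^*:=\sum_i\kappa_i\bz_i .
\end{equation}
If $\omega$ solves \eqref{1-2}, each field $\omega_j\nabla\Psi\times\bx$ is divergence free. Testing it with the components of $\bx$ gives $\bT_j=0$. If the supports shrink to the points $\bz_j$, the circulations tend to $\kappa_j$ and the $L^1$ norms stay bounded, this identity becomes $\nabla\K(\bz)=0$. This is the necessary condition mentioned in the introduction.

In a chart \eqref{1-4} we have $d\sigma=\varrho^2dA$, where $dA$ is Lebesgue measure, and
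\begin{equation}\label{2-4}
G(X(\zeta),X(\zeta'))=-\frac1{2\pi}\ln|\zeta-\zeta'|-\frac1{4\pi}\ln\varrho(\zeta)-\frac1{4\pi}\ln\varrho(\zeta').
\end{equation}
Fix finitely many profiles $(F_j,w_j)$. Given charts $X_j$ centered at $\bp_j$, circulations $\Gamma_j\ne0$ and radii $r_j>0$, put $\varrho_j(y)=\varrho(r_jy)$. We look for cores
\begin{equation}\label{2-5}
\omega_j(X_j(r_jy))=\frac{\Gamma_j}{c_jr_j^2}F_j(v_j(y))\quad(y\in\D_2),\qquad c_j=\int_{\D_2}\varrho_j^2F_j(v_j)\,dy,
\end{equation}
extended by zero, where $v_j\in C(\D_2)$. The approximate solution is $v_j=w_j$. We assume $|\bp_i-\bp_j|\ge8(r_i+r_j)$ for $i\ne j$, and measure the error by
\[
\eta=\max_j\bigg\{r_j^2+\frac{r_j}{|\Gamma_j|}\Big(|W|+\sum_{i\ne j}\frac{|\Gamma_i|}{|\bp_i-\bp_j|}\Big)\bigg\}.
\]

\subsection{The linear problem}

Let $\mathcal Ng(y)=-\frac1{2\pi}\int_{\D_2}\ln|y-y'|\,g(y')\,dy'$. This operator is compact from $L^2(\D_2)$ to $C(\D_2)$, and every profile satisfies $w=\mathcal N[F(w)]$.

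\begin{lemma}\label{lem2-1}
For every profile $(F,w)$, the operator
\[
\mathbb L(\phi,\mu,b)=\Big(\phi-\mathcal N[F'(w)\phi]+\mu+b\cdot y,\ \ \phi(0),\ \ \int_{\D_2} yF'(w)\phi\,dy\Big)
\]
is an isomorphism of $C(\D_2)\times\R\times\R^2$.
\end{lemma}

\begin{proof}
Since $\mathbb L$ is a compact perturbation of the identity, it suffices to prove injectivity. Let $\mathbb L(\phi,\mu,b)=0$, and extend $\phi$ to $\R^2$ by the first equation. Then $\phi\in C^1$ and $-\Delta\phi=F'(w)\phi$. The coefficient $\phi_l(r)$ of a sine or cosine of order $l$ in the angular Fourier series of $\phi$ satisfies
\[
-\phi_l''-r^{-1}\phi_l'+l^2r^{-2}\phi_l=F'(w)\phi_l .
\]
As $F'(w)$ is bounded, the solutions that are bounded at $r=0$ are the multiples of a single solution asymptotic to $r^l$.

Thus $\phi(0)=0$ gives $\phi_0=0$. The part of $\phi$ of order one is a combination of $\partial_1w$ and $\partial_2w$. It vanishes by the third equation, because $\int y_aF'(w)\partial_{a'}w\,dy=-\delta_{aa'}$.

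For $l\ge2$, $\phi_l$ is a multiple of $r^{-l}$ when $r>1$. If $\phi_l\not\equiv0$, we may suppose that it is positive on a maximal interval $(0,r_*)$, with $r_*\le\infty$. The function $p=-w'>0$ solves the equation with $l=1$, so
\[
0<(l^2-1)\int_0^{r_*}\frac{p\phi_l}r\,dr=\big[r(p\phi_l'-p'\phi_l)\big]_0^{r_*}\le0,
\]
which is absurd. Hence $\phi=0$, and then $\mu=0$ and $b=0$.
\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem2-2}
There are $\eta_0,C>0$, depending only on the family of profiles, with the following property. If $\eta\le\eta_0$, there are functions $v_j$, depending continuously on the data $(X_i,\Gamma_i,r_i)_i$, such that:
\begin{itemize}
\item[(i)] $\|v_j-w_j\|_{C(\D_2)}\le C\eta$, and $v_j\to w_j$ in $C^2(\D_{3/2})$ as $\eta\to0$. The core $\omega_j$ is supported in $X_j(r_j\D_{3/2})$. It is Lipschitz, and it is of class $C^m$ if $F_j$ is.
\item[(ii)] $\int\omega_j\,d\sigma=\Gamma_j$ and $\int\bx\,\omega_j\,d\sigma=\Gamma_j(1+O(r_j^2))\,\bp_j$, with a scalar factor.
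\item[(iii)] $\bT_j=\bp_j\times\ff_j$ for a vector $\ff_j\in T_{\bp_j}\Sp$, called the force on $\omega_j$. If all forces vanish, then $v_j(y)-\frac{c_j}{\Gamma_j}\Psi(X_j(r_jy))$ is constant for each $j$, and $\omega$ solves \eqref{1-2}.
\end{itemize}
\end{lemma}

\begin{proof}
We solve for $(v_j,\mu_j,b_j)\in C(\D_2)\times\R\times\R^2$ the coupled system
\begin{equation}\label{2-6}
\begin{gathered}
v_j-\mathcal N[\varrho_j^2F_j(v_j)]+\mu_j+\varrho_j\,b_j\cdot y=\frac{c_j}{\Gamma_j}\big[\Phi_j(X_j(r_jy))-\Phi_j(\bp_j)\big]-\frac{c_j}{4\pi}\ln\varrho_j,\\
v_j(0)=w_j(0),\qquad \int_{\D_2}y\,\varrho_j^3F_j(v_j)\,dy=0 .
\end{gathered}
\end{equation}
With $v_j=w_j+\phi_j$, it takes the form $\mathbb L_j(\phi_j,\mu_j,b_j)=\mathcal Q_j+\mathcal P_j$. Here $\mathcal Q_j$ is a bounded linear function of
\[
F_j(w_j+\phi_j)-F_j(w_j)-F_j'(w_j)\phi_j\in L^2(\D_2),
\]
and $\mathcal P_j$ collects the right-hand side of the first equation and the terms with a factor $\varrho_j-1$.

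The term $\mathcal Q_j$ vanishes at the origin. Since $\{w_j=0\}$ is a null set, dominated convergence shows that its Lipschitz constant on a ball about the origin tends to zero with the radius. On a small fixed ball, $c_j$ is close to $1$. Moreover $\varrho_j-1=O(r_j^2)$, and $|\nabla G|\le C/|\bp_i-\bp_j|$ between the caps $X_i(r_i\D_2)$ and $X_j(r_j\D_2)$. Hence both the norm and the Lipschitz constant of $\mathcal P_j$ are $O(\eta)$. Lemma \ref{lem2-1} and the contraction mapping theorem give a solution of norm $O(\eta)$, continuous in the data.

For small $\eta$ we have $v_j<0$ outside $\D_{5/4}$. Also $-\Delta v_j-\varrho_j^2F_j(v_j)$ is smooth with $C^1$ norm $O(\eta)$, because $\Delta_{\Sp}\Phi_j=\frac1{4\pi}\sum_{i\neq j}\Gamma_i-2W\cos\theta$ on the $j$th cap. Interior elliptic estimates bound $v_j$ in $C^{2,1/2}(\D_{3/2})$. Interpolation and bootstrapping now give (i). Part (ii) follows from \eqref{1-4}, \eqref{2-5} and the last equation of \eqref{2-6}.

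By \eqref{2-4}, the first equation of \eqref{2-6} says that
\[
v_j=\frac{c_j}{\Gamma_j}(\Psi-\boldsymbol b_j\cdot\bx)+\mathrm{const}\quad\text{on }X_j(r_j\D_2)
\]
for some $\boldsymbol b_j\perp\bp_j$. Thus $\omega_j\nabla(\Psi-\boldsymbol b_j\cdot\bx)$ is the gradient of a function compactly supported in this cap. Rotations preserve $d\sigma$, so $\int\omega_j\,\bx\times\nabla(\Psi-\boldsymbol b_j\cdot\bx)\,d\sigma=0$. By \eqref{2-2} and (ii),
\[
\bT_j=\Gamma_j(1+O(r_j^2))\,\bp_j\times\boldsymbol b_j .
\]
Hence $\ff_j$ is a nonzero multiple of $\boldsymbol b_j$, which proves (iii).
\end{proof}

By (ii) and Taylor's formula, every function $g$ that is $C^2$ on the $j$th cap satisfies
\begin{equation}\label{2-7}
\Big|\int g\,\omega_j\,d\sigma-\Gamma_jg(\bp_j)\Big|\le C|\Gamma_j|\,r_j^2\,\|g\|_{C^2(X_j(r_j\D_2))}.
\end{equation}

\subsection{The ring of dipoles}

Fix a critical point $\bz$ and a small $\ep>0$. Dividing $\omega$, $\kappa$ and $W$ by $\kappa_1$, we may assume $\kappa_1=1$.

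We first choose the profiles. Let $\varpi$ be a smooth radial function with compact support in the open unit disk. Suppose that it is constant near the origin, has integral $1$, and satisfies $\int_{\D_r}\varpi>0$ for all $r>0$. Then $w=\mathcal N\varpi$ has $w'<0$, and $F(w(r))=\varpi(r)$ defines a profile with $F\in C^\infty$, if we extend $F$ by a constant above $w(0)$. For all cores except one we take any such $\varpi\ge0$.

For the remaining core, called \emph{central}, we take $\varpi_0=(1+\tau)\varpi'-\tau\varpi''$ with $\tau=\min\{\ep/4,1/8\}$. Here $\varpi',\varpi''$ are smooth radial probability densities, $\varpi'$ is supported in $\D_\tau$ and is a positive constant near $0$, and $\varpi''$ is supported in $\{1/2<|y|<1\}$. Then $\varpi_0$ meets the conditions above, and
\begin{equation}\label{2-8}
\int|\varpi_0|\,dy\le1+\frac\ep2,\qquad I_0:=-\int|y|^2\varpi_0\,dy\ge\frac\tau4-(1+\tau)\tau^2>0 .
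\end{equation}

Set $M=N+1\ge3$ and $k=2M+1$. Let $\delta>0$ be small and put $\rho=\delta^4$. Our unknowns are the $5k+1$ real parameters
\[
\mathbf q=(d,\beta,u,\lambda,\alpha)\in\mathbb C^k\times\R^k\times\Big\{u\in\mathbb C^k:\sum_ju_j=0\Big\}\times\R\times\mathbb C .
\]
They vary in a small closed ball $\mathcal B$, independent of $\delta$, about the point
\[
\mathbf q_*:\qquad d_j=\beta_j=1,\qquad u=0,\qquad\lambda=\sqrt{3k/I_0},\qquad\alpha=0 .
\]
Put $\chi_j=2\pi\ii j/k+u_j$. On $\mathcal B$ the points $e^{\chi_j}$ are distinct, $d_j\ne0$ and $\lambda>0$. All estimates below are uniform on $\mathcal B$ as $\delta\to0$, with $\ep$ fixed.

Fix a chart $X_1$ centered at $\bz_1$, and call its coordinate $Z$. The formula
\[
X_0(\zeta)=X_1\Big(\frac{\zeta+a}{1-\bar a\zeta/4}\Big),\qquad a=\delta^2\rho\,\alpha,
\]
defines a chart centered at $\bp_0=X_1(a)$, because this M\"obius map is a rotation of the sphere. For $\zeta=O(\rho)$ we have $Z=\zeta+a+O(\delta^2\rho^3)$. We use the following cores.
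\begin{itemize}
\item The central core has center $\bp_0$, radius $r_0=\lambda\delta\rho$ and circulation $\Gamma_0=1-\delta^2\sum_j\beta_j$.
\item For $1\le j\le k$, two \emph{satellites} $s=(j,\pm)$ have centers and circulations
\[
\bp_s=X_0(\rho a_s),\qquad a_{j,\pm}=e^{\chi_j\pm\delta d_j/2},\qquad \Gamma_{j,\pm}=\pm\delta+\tfrac12\delta^2\beta_j .
\]
\item For $2\le i\le N$, a \emph{distant} core has center $\bz_i$ and circulation $\kappa_i$.
\end{itemize}
The satellites and the distant cores have radius $\rho^{M+1}$, and their charts are chosen continuously in $\mathbf q$. The separation condition holds and $\eta=O(\delta^2)$, so Lemma \ref{lem2-2} applies.

We record two consequences. First, the cores are at mutual distance at least $c\delta\rho$. By \eqref{2-7}, replacing a satellite or a distant core by a Dirac mass changes each torque, and the integral of any fixed smooth function, by
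\begin{equation}\label{2-9}
O\big(\rho^{2M+2}(\delta\rho)^{-3}\big)=O(\rho^{M+1}).
\end{equation}
Second, the rescaled central core $\nu_0=c_0^{-1}\varrho_0^2F_0(v_0)\,dy$ has integral one and satisfies
\begin{equation}\label{2-10}
\|\nu_0-\varpi_0\,dy\|=O(\delta^2),\qquad\int y\,d\nu_0=O(r_0^2),
\end{equation}
where the norm is the total variation.

We encode the force on a satellite by the complex number
\[
V_s=-2\pi\,\ff_s\cdot\frac d{dt}\Big|_{t=0}\Big(X_0(e^t\rho a_s)-\ii X_0(e^{\ii t}\rho a_s)\Big),
\]
with the scalar product extended complex linearly. The two derivatives form a basis of $T_{\bp_s}\Sp$, and the second one is $\bp_0\times\bp_s$. Hence
\begin{equation}\label{2-11}
V_s=0\iff\ff_s=0,\qquad\operatorname{Im}V_s=2\pi\,\bp_0\cdot\bT_s .
\end{equation}
Write $S_j=V_{j,+}+V_{j,-}$ and $h(t)=(1-e^{-t})^{-1}$.

\begin{lemma}\label{lem2-3}
One has
\[
V_{j,+}=\delta\Big(1-\frac1{d_j}\Big)+O(\delta^2),\quad \operatorname{Re}S_j=\delta^2(\beta_j-1)+O(\delta^4),\quad \operatorname{Im}S_j=\delta^4\Theta_j+O(\delta^5),
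\]
where
\[
\Theta_j=\operatorname{Im}\sum_{l\ne j}\big[(\beta_j+d_j\partial_t)(\beta_l-d_l\partial_t)h\big](\chi_j-\chi_l).
\]
\end{lemma}

\begin{proof}
By \eqref{2-9}, up to an error $O(\rho^{M+1})$, $V_s$ is the value of $-4\pi\Gamma_s\,\zeta\partial_\zeta(\Phi_s\circ X_0)$ at $\zeta=\rho a_s$, with the other satellites replaced by points. We use \eqref{2-4}. The distant cores, the term $W\cos\theta$ and the terms $\ln\varrho$ have bounded gradients, so they contribute $O(\delta\rho)=O(\delta^5)$. The logarithmic part of the central core contributes $\Gamma_s\Gamma_0$ times
\[
\int\frac{a_s\,d\nu_0(y)}{a_s-\lambda\delta y}=1+\frac{\lambda\delta}{a_s}\int y\,d\nu_0+\lambda^2\delta^2\int\frac{y^2\,d\nu_0(y)}{a_s(a_s-\lambda\delta y)}=1+O(\delta^4).
\]
Here we used \eqref{2-10} and the fact that the last integrand is holomorphic and vanishes at $0$, so that its integral against $\varpi_0$ is zero. Therefore
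\begin{equation}\label{2-12}
V_s=\Gamma_s\Big(\Gamma_0+\sum_{s'\ne s}\Gamma_{s'}\frac{a_s}{a_s-a_{s'}}\Big)+O(\delta^5),
\end{equation}
where $s'$ runs over the satellites. For $s=(j,+)$ and $s'=(j,-)$, the quotient is $h(\delta d_j)=(\delta d_j)^{-1}+O(1)$. This gives the first estimate.

Now add \eqref{2-12} for $s=(j,\pm)$. Since $h(t)+h(-t)=1$,
\[
S_j=\delta^2\beta_j\Gamma_0+\Gamma_{j,+}\Gamma_{j,-}+\sum_{l\ne j}\sum_{\iota,\iota'=\pm}\Gamma_{j,\iota}\Gamma_{l,\iota'}\,h\Big(\chi_j-\chi_l+\frac\delta2(\iota d_j-\iota'd_l)\Big)+O(\delta^5).
\]
The first two terms are real, and their sum is $\delta^2(\beta_j-1)+O(\delta^4)$. For a smooth function $g$ on $\mathbb C$, Taylor's formula gives
\begin{equation}\label{2-13}
\sum_\pm\Gamma_{j,\pm}\,g(\chi_j\pm\delta d_j/2)=\delta^2\Big(\beta_jg(\chi_j)+\frac d{dt}\Big|_{t=0}g(\chi_j+td_j)\Big)+O(\delta^4\|g\|_{C^3}),
\end{equation}
with $t$ real and the norm taken near $\chi_j$. Applying this in each variable shows that the imaginary part of the double sum is $\delta^4\Theta_j+O(\delta^6)$.
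\end{proof}

Let $\mu$ be the measure $\omega\,d\sigma$ restricted to the central core and the satellites, written in the coordinate $Z$. It has integral $1$, bounded total variation, and support in $\{|Z|\le C\rho\}$. For a monomial $P$ in $Z,\bar Z$ put
\[
\Lambda(P)=\sum_{j=1}^k\Big(\beta_jP(e^{\chi_j})+\frac d{dt}\Big|_{t=0}P(e^{\chi_j+td_j})\Big).
\]

\begin{lemma}\label{lem2-4}
The moments $m_l=\int Z^l\,d\mu$ satisfy
\[
m_1=\delta^2\rho\,[\Lambda(Z)+\alpha+O(\delta)],\qquad m_l=\delta^2\rho^l[\Lambda(Z^l)+O(\delta)]\quad(2\le l\le M).
\]
Moreover,
\[
\int|Z|^2d\mu=\delta^2\rho^2[\Lambda(|Z|^2)-\lambda^2I_0+O(\delta)],\qquad \int Z|Z|^2d\mu=\delta^2\rho^3[\Lambda(Z|Z|^2)+O(\delta)].
\]
\end{lemma}

\begin{proof}
At the center of a satellite, $Z/\rho=a_s+O(\delta^2)$. By \eqref{2-9} and \eqref{2-13}, the satellites contribute $\delta^2\rho^n[\Lambda(P)+O(\delta)]$ to the integral of a monomial $P$ of degree $n\le M$. On the central core, $Z/\rho=\lambda\delta y+\delta^2\alpha+O(\delta^3)$. By \eqref{2-10}, its contribution to $\rho^{-n}\int P\,d\mu$ is $\delta^2\alpha+O(\delta^3)$ for $P=Z$. It is $\lambda^2\delta^2\int P\varpi_0\,dy+O(\delta^3)$ for $n=2$, and $O(\delta^3)$ for $n\ge3$. Finally, $\int y^2\varpi_0\,dy=0$ and $\int|y|^2\varpi_0\,dy=-I_0$.
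\end{proof}

The next lemma takes the place of the invertibility of the Hessian of $\K$.

\begin{lemma}\label{lem2-5}
There are continuous complex functions $\widehat m_l=m_l+O(\rho^{M+1})$ of $\mathbf q$, $1\le l\le M$, such that $\ff_2=\dots=\ff_N=0$ whenever all $\widehat m_l$ vanish.
\end{lemma}

\begin{proof}
The function $Y=1/Z$ is a holomorphic coordinate on $\Sp\setminus\{\bz_1\}$. Away from $\bz_1$, \eqref{2-4} gives
\[
\mathcal G\mu=G(\cdot,\bz_1)+\frac1{2\pi}\operatorname{Re}\sum_{l\ge1}\frac{m_l}lY^l+\mathrm{const}.
\]
Put $\ff=(\ff_2,\dots,\ff_N)$ and $m=(m_1,\dots,m_M)$. Since $\nabla\K(\bz)=0$, we obtain from \eqref{2-9} that
\[
\ff=Lm+O(\rho^{M+1}),\qquad (Lm)_i=\frac{\kappa_i}{2\pi}\nabla\Big(\operatorname{Re}\sum_{l=1}^M\frac{m_l}lY^l\Big)(\bz_i).
\]
The polynomial $\sum_{l\le M}m_lY^{l-1}$ can take arbitrary values at the $N-1$ distinct points $Y(\bz_i)$. Hence the real linear map $L:\mathbb C^M\to\prod_{i\ge2}T_{\bz_i}\Sp$, which does not depend on $\delta$ or $\mathbf q$, has a right inverse $L^+$. Set $\widehat m=m+L^+(\ff-Lm)$. Then $L\widehat m=\ff$.
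\end{proof}

\subsection{The $(5k+1)$-dimensional problem}

Let $\mathsf R_1$ be the rotation that defines $X_1$, and write $\bJ-\bJ^*=\mathsf R_1(A,-B/2)$ with $A\in\mathbb C$ and $B\in\R$. By \eqref{1-4} and \eqref{2-9},
\[
A=m_1-\frac14\int Z|Z|^2\,d\mu+O(\rho^4),\qquad B=\int|Z|^2\,d\mu+O(\rho^4).
\]
Define a continuous map $\mathcal E_\delta:\mathcal B\to\R^{5k+1}$ by
\[
\mathcal E_\delta=\bigg(\Big(\frac{V_{j,+}}\delta\Big)_{j\le k},\ \Big(\frac{\operatorname{Re}S_j}{\delta^2}\Big)_{j\le k},\ \Big(\frac{\operatorname{Im}S_j}{\delta^4}\Big)_{j<k},\ \frac{4(\widehat m_1-A)}{\delta^2\rho^3},\ \Big(\frac{\widehat m_l}{\delta^2\rho^l}\Big)_{2\le l\le M},\ \frac B{\delta^2\rho^2},\ \frac A{\delta^2\rho}\bigg).
\]
The number of real components is indeed $2k+k+(k-1)+2M+1+2=5k+1$. Lemmas \ref{lem2-3}--\ref{lem2-5} show that $\mathcal E_\delta=\mathcal E_0+O(\delta)$ uniformly on $\mathcal B$, where, with the same ranges of indices,
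\[
\mathcal E_0=\Big(1-d_j^{-1},\ \ \beta_j-1,\ \ \Theta_j,\ \ \Lambda(Z|Z|^2),\ \ \Lambda(Z^l),\ \ \Lambda(|Z|^2)-\lambda^2I_0,\ \ \Lambda(Z)+\alpha\Big).
\]
This limit does not depend on $\bz$, $\kappa$ or $W$.

\begin{lemma}\label{lem2-6}
One has $\mathcal E_0(\mathbf q_*)=0$, and $D\mathcal E_0(\mathbf q_*)$ is invertible.
\end{lemma}

\begin{proof}
When $d_j=\beta_j=1$ for all $j$, we have
\[
\Lambda(P)=(1+\deg P)\sum_jP(e^{\chi_j}),\qquad \Theta_j=\operatorname{Im}\sum_{l\ne j}g(\chi_j-\chi_l),\qquad g=h-h''.
\]
The function $g$ has period $2\pi\ii$ and commutes with conjugation, so $\Theta_j=0$ at $u=0$. At $u=0$ we also have $\Lambda(|Z|^2)=3k$, and $\sum_je^{l\chi_j}=0$ for $1\le l<k$. Hence $\mathcal E_0(\mathbf q_*)=0$.

Let $(\dot d,\dot\beta,\dot u,\dot\lambda,\dot\alpha)$ lie in the kernel of $D\mathcal E_0(\mathbf q_*)$. The first two groups of components give $\dot d=0$ and $\dot\beta=0$. From $h(t)=\frac12+\frac12\coth(t/2)$ we compute $g'(t)=\frac38(\sinh(t/2))^{-4}$. The third group thus gives
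\[
\sum_{l\ne j}\frac{\operatorname{Im}(\dot u_j-\dot u_l)}{\sin^4(\pi(j-l)/k)}=0
\]
for $j<k$, and also for $j=k$ because the $k$ sums add up to zero. Taking $j$ where $\operatorname{Im}\dot u_j$ is largest, we see that $\operatorname{Im}\dot u_j$ is independent of $j$. Since $\sum_j\dot u_j=0$, the vector $\dot u$ is real.

The components $\Lambda(Z|Z|^2)$ and $\Lambda(Z^l)$ now give
\[
12\sum_j\dot u_je^{2\pi\ii j/k}=0,\qquad l(l+1)\sum_j\dot u_je^{2\pi\ii jl/k}=0\quad(2\le l\le M).
\]
So the discrete Fourier coefficients of the real vector $\dot u$ vanish for $|l|\le M$. As $k=2M+1$, it follows that $\dot u=0$. The last two components give $\dot\lambda=0$ and $\dot\alpha=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}:}
By Lemma \ref{lem2-6}, we may shrink $\mathcal B$ so that $\mathbf q_*$ is the only zero of $\mathcal E_0$ in $\mathcal B$. Its Brouwer degree is $\pm1$, so $\mathcal E_\delta$ has a zero in $\mathcal B$ for all small $\delta$.

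At this zero, $A=B=0$ and $\widehat m=0$. Thus $\bJ=\bJ^*$, and the forces on the distant cores vanish by Lemma \ref{lem2-5}. From \eqref{2-2} and \eqref{2-3} we get
\begin{equation}\label{2-14}
\bT_0+\sum_s\bT_s=W\bJ^*\times\bn=0 .
\end{equation}
Take the scalar product with $\bp_0$. Since $\bT_0\perp\bp_0$, \eqref{2-11} gives $\sum_{j\le k}\operatorname{Im}S_j=0$, and hence $\operatorname{Im}S_k=0$. Now $V_{j,+}=S_j=0$ for all $j$, so the force on every satellite vanishes. Then \eqref{2-14} gives $\bT_0=0$. By Lemma \ref{lem2-2}, $\omega$ is a $C^\infty$ solution of \eqref{1-2}.

Property (i) holds by construction and because $\bJ=\bJ^*$. Each distant core has the sign of $\kappa_i$. By \eqref{2-8} and \eqref{2-10}, the total variation of $\mu$ is at most $1+\ep/2+O(\delta)$. The support of $\omega$ lies within $O(\rho)$ of $\{\bz_1,\dots,\bz_N\}$. Choosing $\delta$ small in terms of $\ep$ completes the proof. \qed

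\section{An obstruction for one-signed cores}\label{sec3}

Let $\omega=\sum_i\omega_i\in C^1(\Sp)$ solve \eqref{1-2}. Suppose that $\omega_i$ is supported in $B_\ep(\bz_i)$ and that $\nu_i=\kappa_i^{-1}\omega_i\,d\sigma$ is a probability measure. Constants in this section depend only on $\bz$, $\kappa$ and $W$, and $\ep$ is small. Let $\bp_i\in B_\ep(\bz_i)$ be the direction of $\int\bx\,d\nu_i$. In a chart centered at $\bp_i$, the measure $\nu_i$ is supported in $\{|\zeta|<3\ep\}$ and $\int\varrho\,\zeta\,d\nu_i=0$. Consequently
\begin{equation}\label{3-1}
\int\zeta\,d\nu_i=O(\ep I_i),\qquad\text{where }I_i:=\int|\zeta|^2d\nu_i>0 .
\end{equation}

\subsection{The shape of the cores}

The next proof compares a Pohozaev identity with the isoperimetric inequality. This device is used for exact radial symmetry by Lions \cite{Lions}, and in a related form by G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}. We make it quantitative through Hurwitz's Fourier proof of the isoperimetric inequality.

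\begin{lemma}\label{lem3-1}
The complex second moment satisfies $\big|\int\zeta^2\,d\nu_i\big|\le C\ep I_i$.
\end{lemma}

\begin{proof}
Normalize $\kappa_i=1$ and write $\nu,I$ for $\nu_i,I_i$. All derivatives are Euclidean derivatives in the chart. By \eqref{2-4}, on $\D_{3\ep}$ we have
\[
\Psi(\zeta)=-\frac1{2\pi}\int\ln|\zeta-\zeta'|\,d\nu(\zeta')+H(\zeta),\qquad|\nabla H|+|\nabla^2H|\le C .
\]
The function $\Psi$ is $C^2$. By \eqref{1-2}, the flow of $\nabla^\perp\Psi$ preserves $\omega_i$ and the measure $\tilde\nu=\omega_i\,dA=\varrho^{-2}\nu$. Note that $\nu\le\tilde\nu\le2\nu$ and $\|\tilde\nu-\nu\|=O(I)$. With $Y=\varrho^{-2}\zeta$, symmetrization and \eqref{3-1} give
\begin{equation}\label{3-2}
\begin{split}
-\int\zeta\cdot\nabla\Psi\,d\tilde\nu&=\frac1{4\pi}\iint\frac{(Y(\zeta)-Y(\zeta'))\cdot(\zeta-\zeta')}{|\zeta-\zeta'|^2}\,d\nu\,d\nu-\int Y\cdot\nabla H\,d\nu\\
&=\frac1{4\pi}+O(I).
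\end{split}
\end{equation}

\emph{Step 1: the streamlines.} Suppose that $\omega_i(\zeta)>0$ and that $\Psi(\zeta)$ is a regular value of $\Psi|_{\D_{3\ep}}$. The orbit of $\zeta$ stays in a compact part of a regular level set, so it is a Jordan curve. Let $\mathcal O_\zeta$ be its interior, $a$ the area of $\mathcal O_\zeta$, $T$ the period, and $\av\cdot$ the time average over the orbit. Put
\[
\mathcal C=\oint|\nabla\Psi|\,ds=\Big|\int_{\mathcal O_\zeta}\Delta\Psi\,dA\Big|=\nu(\mathcal O_\zeta)+O(a),\qquad q=\frac{4\pi a}{\mathcal CT}.
\]
By Sard's theorem and the coarea formula, $\nabla\Psi=0$ at $\nu$-almost all other points. At those points we set $\mathcal O_\zeta=\emptyset$, $q=0$ and $\av g=g$. By invariance, $\int g\,d\tilde\nu=\int\av g\,d\tilde\nu$ for bounded measurable $g$.

Parametrize an orbit counterclockwise and proportionally to time as $\zeta(t)=\sum_n\hat\zeta_ne^{\ii nt}$, and let $R^2=\sum n^2|\hat\zeta_n|^2$. Then $a=\pi\sum n|\hat\zeta_n|^2$ and $\mathcal CT=4\pi^2R^2$. Hence
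\begin{equation}\label{3-3}
\sum_{n\ne0,1}n^2|\hat\zeta_n|^2\le2\sum_nn(n-1)|\hat\zeta_n|^2=2(1-q)R^2,
\end{equation}
and in particular $q\le1$. We also have $|\av{\zeta\cdot\nabla\Psi}|=2a/T=q\mathcal C/2\pi$. Since $\av{|\nabla\Psi|^2}=\mathcal C/T$, the Cauchy--Schwarz inequality gives $qa\le\pi\av{|\zeta|^2}$. Inserting these facts in \eqref{3-2}, we find
\[
\frac12-CI\le\int q\,\nu(\mathcal O_\zeta)\,d\nu\le\int\nu(\mathcal O_\zeta)\,d\nu\le\frac12 .
\]
The last inequality holds because $\zeta'\in\mathcal O_\zeta$ and $\zeta\in\mathcal O_{\zeta'}$ exclude each other. It follows that
\begin{equation}\label{3-4}
\int(1-q)\,\nu(\mathcal O_\zeta)\,d\tilde\nu\le CI,
\end{equation}
and that the pairs $(\zeta,\zeta')$ for which neither inclusion holds have $\nu\otimes\nu$-measure $O(I)$. With $E(\zeta)=\int_{\mathcal O_\zeta}(\zeta-\zeta')^2d\nu(\zeta')$, we therefore have
\begin{equation}\label{3-5}
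\int\zeta^2d\nu-\Big(\int\zeta\,d\nu\Big)^2=\frac12\iint(\zeta-\zeta')^2\,d\nu\,d\nu=\int\av E\,d\tilde\nu+O(\ep^2I).
\end{equation}

\emph{Step 2: the estimate for $\av E$.} If $q<3/4$, then $|\av E|\le C\ep^2(1-q)\nu(\mathcal O_\zeta)$. By \eqref{3-4}, these orbits contribute $O(\ep^2I)$ to \eqref{3-5}.

If $q\ge3/4$, then \eqref{3-3} gives $R^2\le2|\hat\zeta_1|^2\le2\av{|\zeta|^2}\le C\ep^2$. The holomorphic polynomial $g(\zeta')=\av{(\zeta-\zeta')^2}$ is $O(R^2)$ on $\mathcal O_\zeta$, and $a\le\pi R^2$. As $\Psi$ is constant on the orbit, Green's formula yields
\[
\av E=\int_{\mathcal O_\zeta}g\,d\nu=\pm\oint g\,|\nabla\Psi|\,ds+O(R^4)=\pm\mathcal C\int_0^{2\pi}g(\zeta(t))\frac{|\dot\zeta(t)|^2}{R^2}\frac{dt}{2\pi}+O(R^4).
\]
By \eqref{3-3}, the weight $|\dot\zeta|^2/R^2$ is within $C\sqrt{1-q}$ of $1$ in $L^1$, and
\[
\int_0^{2\pi}g(\zeta(t))\frac{dt}{2\pi}=4\sum_{n\ge1}\hat\zeta_n\hat\zeta_{-n}=O\big(R^2\sqrt{1-q}\big).
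\]
Thus
\[
|\av E|\le C\sqrt{1-q}\;\nu(\mathcal O_\zeta)\av{|\zeta|^2}+C\ep^2\av{|\zeta|^2}.
\]
Since $\int\av{|\zeta|^2}^2d\tilde\nu\le C\ep^2I$, the Cauchy--Schwarz inequality and \eqref{3-4} bound the contribution of these orbits by $C\ep I$. The lemma follows from \eqref{3-5} and \eqref{3-1}.
\end{proof}

\begin{lemma}\label{lem3-2}
With $\bp=(\bp_1,\dots,\bp_N)$ and $\mathcal I=\sum_iI_i$, one has
\[
\nabla_{\bp_i}\K(\bp)=\tfrac12W\kappa_iI_i\,(\nabla\cos\theta)(\bp_i)+O(\ep\mathcal I).
\]
\end{lemma}

\begin{proof}
By \eqref{3-1} and Lemma \ref{lem3-1}, every smooth $g$ satisfies
\[
\int g\,d\nu_i=g(\bp_i)+\tfrac14I_i\,\Delta_{\Sp}g(\bp_i)+O(\ep I_i\|g\|_{C^3}).
\]
Off the diagonal, $\Delta_{\Sp}G$ is constant, and rotations commute with $\Delta_{\Sp}$. So the kernel \eqref{2-1} is harmonic in $\bx$ there, and by antisymmetry also in $\bx'$. Since $\Delta_{\Sp}\bx=-2\bx$, the identity $\bT_i=0$ becomes
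\[
\bp_i\times\nabla_{\bp_i}\K(\bp)-\tfrac12W\kappa_iI_i\,\bp_i\times\bn=O(\ep\mathcal I).\qedhere
\]
\end{proof}

\subsection{The slowest symmetric street of four vortices}\ 

\smallskip
\noindent{\bf Proof of Theorem \ref{thm2}:}
Let $\vartheta_*=\arccos(1/\sqrt3)$. Near $\bz$ we use coordinates $(t,s)\in\R^4\times\R^4$, where $\vartheta_*+t_i$ is the distance of the $i$th vortex from the nearer pole and $s_i$ is the increment of its longitude. Let $\xi$ be the direction $t=(1,1,1,1)$, $s=0$. With $\vartheta=\vartheta_*+\tau$, we have
\[
\frac1{2\pi}\K(\tau\xi)=-2\ln\tan\vartheta+4W\cos\vartheta+\mathrm{const},\qquad
\frac1{2\pi}\partial_\xi\K(\tau\xi)=\sin\vartheta\Big(3\sqrt3-\frac2{\sin^2\vartheta\cos\vartheta}\Big).
\]
The function $\sin^2\vartheta\cos\vartheta$ has the nondegenerate maximum $2/(3\sqrt3)$ at $\vartheta_*$. Hence $\partial_\xi\K(\bz)=0$, and
\begin{equation}\label{3-6}
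\partial_\xi\K(\tau\xi)\le-c\tau^2\quad\text{for small }\tau .
\end{equation}
The function $\K$ is even in $s$, and it is invariant under the permutations $(12)(34)$ and $(13)(24)$ of the indices. So its $s$-derivatives vanish at $\bz$ and its four $t$-derivatives are equal. This shows that $\bz$ is a critical point.

The Hessian of $\K/2\pi$ at $\bz$ has no mixed terms. Direct differentiation shows that it is the sum of the forms
\begin{align*}
Q_1(t)&=\tfrac38\big[(t_1+t_2)^2+(t_3+t_4)^2\big]-\tfrac34\big[(t_1+t_3)^2+(t_2+t_4)^2\big]\\
&\quad-\tfrac14\big[(t_1-t_4)^2+(t_2-t_3)^2\big]+\tfrac34|t|^2,\\
Q_2(s)&=\tfrac14\big[(s_1-s_2)^2+(s_3-s_4)^2\big]+\tfrac12\big[(s_1-s_3)^2+(s_2-s_4)^2\big]\\
&\quad-\tfrac16\big[(s_1-s_4)^2+(s_2-s_3)^2\big].
\end{align*}
By the permutation symmetry, both are diagonal in the basis
\[
(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).
\]
On these vectors $Q_1$ takes the values $0,4,-5,3$, and $Q_2$ takes the values $0,\frac83,\frac23,6$. The kernel of the Hessian is therefore spanned by $\xi$ and the rotation about $\bn$.

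Suppose that a solution as in the theorem exists. The conclusion of Lemma \ref{lem3-2} is invariant under rotation about $\bn$, so we may assume that the coordinates of $\bp$ satisfy $\sum s_i=0$. Write them as $\tau\xi+y$ with $y\perp\xi$ and $|\tau|+|y|=O(\ep)$. The Hessian is invertible on the six-dimensional space of such $y$, and $\nabla\K(\bp)=O(\mathcal I)$. Hence $|y|\le C(\tau^2+\mathcal I)$. As $\xi$ lies in the kernel, \eqref{3-6} gives
\[
\partial_\xi\K(\bp)\le-c\tau^2+C|y|(|\tau|+|y|)\le-c\tau^2+C\ep(\tau^2+\mathcal I)\le C\ep\mathcal I .
\]
On the other hand, since $W<0$, Lemma \ref{lem3-2} gives
\[
\partial_\xi\K(\bp)=-\pi W\sum_iI_i\sin(\vartheta_*+t_i)+O(\ep\mathcal I)\ge c\,\mathcal I .
\]
Because $\mathcal I>0$, these two inequalities are incompatible for small $\ep$. \qed

\section{Regularization by one core at each vortex}\label{sec4}

\noindent{\bf Proof of Theorem \ref{thm3}:}
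Apply Lemma \ref{lem2-2} with radii $\ell_i\ep$, centers $\bp$ near $\bz$, and circulations $\Gamma\in\kappa+U$ near $\kappa$. Then $\eta=O(\ep)$. By \eqref{2-7}, the vector $\ff=(\ff_1,\dots,\ff_N)\in\R^{3N}$ satisfies
\[
\ff=\nabla_{\bp}\K(\bp;\Gamma)+O(\ep^2).
\]
For $\boldsymbol e\in\mathfrak g$, \eqref{2-2} gives $\sum_i\ff_i\cdot(\boldsymbol e\times\bp_i)=W\boldsymbol e\cdot(\bJ\times\bn)=0$. Thus $\ff\perp\mathcal R_{\bp}$.

Let $\mathcal Y$ be the orthogonal complement of $\mathcal R_{\bz}$ in $T_{\bz}(\Sp)^N$, and let $\Pi:\R^{3N}\to\mathcal Y$ be the orthogonal projection. A vector of $\mathcal Y$ that is orthogonal to the range of the derivative of $(\bp,\Gamma)\mapsto\Pi\nabla_{\bp}\K$ at $(\bz,\kappa)$ belongs to the left-hand side of \eqref{1-5}, so it is zero. This map is therefore a submersion. It restricts to a diffeomorphism from a submanifold through $(\bz,\kappa)$ onto a neighborhood of $0$ in $\mathcal Y$. Brouwer's fixed point theorem then gives $(\bp,\Gamma)=(\bz,\kappa)+O(\ep^2)$ with $\Pi\ff=0$.

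We claim that $\ff=0$ for small $\ep$. Otherwise, along a sequence $\ep\to0$, the vectors $\ff/|\ff|$ would converge to a unit vector of $T_{\bz}(\Sp)^N$ orthogonal to both $\mathcal Y$ and $\mathcal R_{\bz}$, which is impossible. The existence of $\omega_\ep$, properties (i) and (ii), and the convergence in (iii) now follow from Lemma \ref{lem2-2}. Since $w_i'(1)<0$, the implicit function theorem shows that $\{v_{i,\ep}=0\}$ converges in $C^2$ to the unit circle. In particular, this curve is convex. \qed

\medskip

For the equilibrium of Theorem \ref{thm2}, condition \eqref{1-5} holds with $U=\R\kappa$. Indeed,
\[
\partial_\xi(\kappa\cdot\nabla_\kappa\K)=-W\,\partial_\xi\sum_i\kappa_i\cos\theta_i\ne0\quad\text{at }\bz .
\]
At its given speed, this equilibrium can therefore be regularized with exact circulations by Theorem \ref{thm1}, or with one-signed cores by Theorem \ref{thm3}, but not with both.

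\end{document}
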